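\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\und}[1]{\underline{#1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On abelian Schur 2-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schur group is a finite group all of whose Schur rings come from permutation groups containing its right translations. Muzychuk and Ponomarenko finished the classification of abelian Schur $2$-groups by showing that $\mZ_2\times\mZ_{2^n}$ has this property. We give a short proof of their theorem. It needs no computer calculation, and the only result on Schur rings that it uses, beyond basic properties, is Schur's theorem on multipliers.
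\end{abstract}

\maketitle

\section{Introduction}

In 1974, P\"oschel \cite{Poe} asked for the finite groups over which every S-ring is schurian, and named them {\it Schur groups} (the definitions are recalled in Section~\ref{s:prelim}). He showed that for a prime $p\ge 5$, the Schur $p$-groups are exactly the cyclic ones. Cyclic $2$-groups are Schur as well \cite{GNP}. For the other abelian $2$-groups, Evdokimov, Kov\'acs and Ponomarenko \cite{EKP} reduced the question to the family $\mZ_2\times\mZ_{2^n}$, which was then settled by Muzychuk and Ponomarenko \cite[Theorem~10.1]{MP}. Our aim is a simpler proof of the latter result. The argument covers the cyclic groups at the same time.

\begin{theorem}\label{t:main}
For every $n\ge 1$, all S-rings over $\mZ_{2^n}$ and over $\mZ_2\times\mZ_{2^n}$ are schurian.
\end{theorem}

By \cite[Lemma~5.1 and Theorem~1.2]{EKP}, a non-cyclic abelian Schur $2$-group is elementary abelian or of the form $\mZ_2\times\mZ_{2^n}$, and an elementary abelian $2$-group is Schur exactly when its order is at most $32$. These two facts rest in part on a computer enumeration and play no role in our proof of Theorem~\ref{t:main}. Adding them, just as in \cite{MP}, one obtains the classification \cite[Theorem~1.1]{MP}.

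\begin{theorem}
The abelian Schur $2$-groups are the cyclic $2$-groups, the groups $\mZ_2\times\mZ_{2^n}$ with $n\ge1$, and the elementary abelian $2$-groups of order at most $32$.
\end{theorem}

The only earlier proof for $\mZ_2\times\mZ_{2^n}$ known to us is the original one; the recent classification of all abelian Schur groups by Ryabov \cite{R1,R2} quotes the result from \cite{MP}. That proof occupies Sections~5--10 of \cite{MP}. It lists the S-rings with trivial radical, among them eleven cyclotomic families, finds their automorphism groups, and decomposes the remaining S-rings. It relies on the structure theory of S-rings over cyclic groups, on theorems about association schemes with relations of valency~$2$ \cite{HM,MPq}, and on a computer search for $n\le 4$. None of these tools is needed below.

From \cite{MP} we keep the general plan, an induction through generalized wreath products, and several elementary observations, which are credited and proved where they occur. The main change is in the choice of the decomposition. Let $\cA$ be an S-ring over one of our groups, and let $c$ be the involution common to its cyclic subgroups of order at least~$4$. If $\{c\}$ is not a basic set, a double count decomposes $\cA$. If $\{c\}$ is a basic set and there is a cyclic $\cA$-group of index at most $2$, we factor out $\grp{c}$. If there is no such $\cA$-group, then a single basic set generates the whole group, and we factor out its radical. Each of the last two decompositions is familiar for cyclic $p$-groups, see \cite[Lemma~2.3]{R2}. By choosing between them, we avoid both the full list of S-rings with trivial radical and the comparison of radicals of unrelated basic sets. In addition, a short argument with symmetric polynomials replaces the theory of quasi-thin schemes.

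The text is arranged as follows. Sections~\ref{s:prelim} and~\ref{s:rigid} concern S-rings over an arbitrary abelian group. In Section~\ref{s:basic}, the theorem on multipliers is applied to our groups. Sections~\ref{s:nonthin} and~\ref{s:thin} supply the three decompositions, and the induction is carried out in Section~\ref{s:schurity}.\medskip

{\bf Notation.}
All groups carrying S-rings are finite, abelian and written multiplicatively. The symbol $e$ stands for the identity and for the trivial subgroup, $|g|$ is the order of an element $g$, and $G^\#=G\setminus\{e\}$.

For $X\subseteq G$, we put $\und X=\sum_{x\in X}x\in\mZ G$ and $\rad(X)=\{g\in G:\ gX=X\}$. The set $X$ is {\it $g$-invariant} if $g\in\rad(X)$, and {\it $L$-invariant} if $L\le\rad(X)$.

We write $X^{(m)}=\{x^m:\ x\in X\}$. The union of these sets over all $m$ coprime to $|G|$ is $\tr(X)$.

\section{Preliminaries on S-rings}\label{s:prelim}

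The material of this section is standard, see \cite[Ch.~IV]{Wie} and \cite[Sections~2,~3]{EKP}.

Consider a partition of a group $G$ which has $\{e\}$ as a class and is preserved by inversion. If the $\mZ$-span $\cA$ of the elements $\und X$, with $X$ running over the classes, is a subring of $\mZ G$, then $\cA$ is an {\it S-ring} over $G$ and the classes are its {\it basic sets}. Unions of basic sets are {\it $\cA$-sets}, and subgroups which are $\cA$-sets are {\it $\cA$-groups}.

The elements of $G$ that have a prescribed coefficient in a given member of $\cA$ form an $\cA$-set. Let $X$ and $Y$ be $\cA$-sets. The coefficient of $g$ in $\und Y\;\und{X^{-1}}$ is $|gX\cap Y|$, so
\begin{equation}\label{e:const}
\text{the function }\ g\mapsto|gX\cap Y|\ \text{ is constant on every basic set.}
\end{equation}
It follows that $XY$, $\grp X$, $\{g:\ gX=Y\}$ and $\rad(X)$ are $\cA$-sets. An element $t$ is {\it thin} if $\{t\}$ is a basic set. The thin elements form an $\cA$-group, and multiplication by any of them permutes the basic sets.

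If $L\le U$ are $\cA$-groups, then $S=U/L$ is an {\it $\cA$-section}. The images in $S$ of the basic sets lying in $U$ are the basic sets of an S-ring $\cA_S$ over $S$. One says that $\cA$ is the {\it $U/L$-wreath product} if every basic set outside $U$ is $L$-invariant. We allow $L=e$ and $U=G$ here.

The group $\aut(\cA)$ consists of the permutations $f$ of $G$ such that $xy^{-1}$ and $x^f(y^f)^{-1}$ lie in the same basic set for all $x,y\in G$. It contains the translations and permutes the cosets of each $\cA$-group. Every $f$ in the stabilizer $\aut(\cA)_e$ preserves all basic sets and induces an element $f^S$ of $\aut(\cA_S)_e$ on each $\cA$-section~$S$. The S-ring is {\it schurian} if $\aut(\cA)_e$ is transitive on every basic set. Examples are the S-ring with basic sets $\{e\}$ and $G^\#$, and the {\it cyclotomic} S-rings $\cyc(K,G)$, whose basic sets are the orbits of a group $K\le\aut(G)$.

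Finally, we state Schur's theorem on multipliers \cite[Theorem~23.9(a)]{Wie}.

\begin{theorem}\label{t:mult}
If $X$ is a basic set of an S-ring over an abelian group $G$ and $m$ is coprime to $|G|$, then $X^{(m)}$ is also a basic set.
\end{theorem}

\section{Rigid S-rings}\label{s:rigid}

\subsection{Generalized wreath products}
Call an S-ring $\cA$ {\it rigid} if some point has trivial stabilizer in $\aut(\cA)_e$. The next lemma is a special case of a criterion of Evdokimov and Ponomarenko \cite[Corollary~5.7]{EP}; compare \cite[Corollary~10.3]{MP}. We include a direct proof.

\begin{lemma}\label{l:glue}
Let an S-ring $\cA$ over $G$ be the $U/L$-wreath product. If $\cA_U$ and $\cA_{G/L}$ are schurian and $\cA_{U/L}$ is rigid, then $\cA$ is schurian.
\end{lemma}
\begin{proof}
Put $S=U/L$, $\Gamma=\aut(\cA_S)_e$, $\Gamma_0=\aut(\cA_{G/L})_e$ and $\Gamma_1=\aut(\cA_U)_e$. Take a point of $S$ with trivial stabilizer in $\Gamma$. The subgroups of $\Gamma$ induced by $\Gamma_0$ and $\Gamma_1$ are transitive on the basic set of this point, so both are equal to $\Gamma$.

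Let $f_0\in\Gamma_0$, and let a bar denote images in $G/L$. In each $U$-coset choose a representative $r$, and choose $r'\in G$ with $\overline{r'}=\bar r^{f_0}$; for the coset $U$ take $r=r'=e$. The permutation $\bar u\mapsto(\bar r\bar u)^{f_0}(\overline{r'})^{-1}$ of $S$ belongs to $\Gamma$, and so is induced by some $f_r\in\Gamma_1$. The formula
$$
(ru)^f=r'u^{f_r},\qquad u\in U,
$$
defines a permutation $f$ of $G$ that fixes $e$ and induces $f_0$. It is an automorphism of $\cA$. Indeed, for $x,y$ in the same $U$-coset, the required condition holds because $f_r\in\Gamma_1$. For $x,y$ in different cosets, it holds because $f_0\in\Gamma_0$ and the basic set of $xy^{-1}$ is $L$-invariant.

Now let $x$ and $y$ lie in one basic set. If it is outside $U$, take $f_0$ with $\bar x^{f_0}=\bar y$, and use $r=x$, $r'=y$ for the coset $xU$. If it is inside $U$, first take $f_e\in\Gamma_1$ with $x^{f_e}=y$, and then $f_0$ with $f_0^S=f_e^S$. In both cases $x^f=y$.
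\end{proof}

\subsection{Involutory S-rings}
Call an S-ring over $G$ {\it involutory} if it equals $\cyc(\grp\sigma,G)$ for some $\sigma\in\aut(G)$ with $\sigma^2=1$; the case $\sigma=1$ is included. If $\cA$ is involutory, then so is $\cA_S$ for every $\cA$-section $S$.

\begin{lemma}\label{l:inv}
If $\cA=\cyc(\grp\sigma,G)$ and $\sigma^2=1$, then $\aut(\cA)_e=\grp\sigma$. In particular, involutory S-rings are rigid.
\end{lemma}
\begin{proof}
Any $f\in\aut(\cA)_e$ sends each $x$ to $x$ or $x^\sigma$. If $f\notin\grp\sigma$, there are $x,y$ with $x^f=x\ne x^\sigma$ and $y^f=y^\sigma\ne y$. Then $x^f(y^f)^{-1}$ is neither $xy^{-1}$ nor $(xy^{-1})^\sigma$, which is impossible.
\end{proof}

The following lemma does the work for which \cite[Lemmas~3.4 and~3.5]{MP} appeal to \cite{HM,MPq}.

\begin{lemma}\label{l:pair}
Let $\cA$ be an S-ring over $G$ with a basic set $X$ such that $|X|=2$ and $\rad(X)=e$. If $G$ is generated by $X$ and the thin elements, then $\cA$ is involutory.
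\end{lemma}
\begin{proof}
Let $X=\{a,b\}$, and let $T$ be the group of thin elements. Since $\rad(X)=e$, we have $a^2\ne b^2$. Thus $ab$ is the only element with coefficient $2$ in $\und X^2$, and it is thin. For $t\in T$ and integers $i,j$, put
$$
g=ta^ib^j,\qquad g'=ta^jb^i.
$$
The exponents may be taken non-negative, so $g+g'$ is $t$ times an integer polynomial in $a+b$ and $ab$. Hence $\{g,g'\}$ is an $\cA$-set. Replacing $i$ by $i+1$, we see that so is $\{ga,g'b\}$. If $g$ is thin, the latter set must contain the basic set $gX=\{ga,gb\}$. Therefore
\begin{equation}\label{e:thin}
g\in T\quad\Rightarrow\quad g'=g.
\end{equation}

The maps $(t,i,j)\mapsto g$ and $(t,i,j)\mapsto g'$ are epimorphisms from $T\times\mZ\times\mZ$ onto $G$. By \eqref{e:thin}, the kernel of the first lies in the kernel of the second. So $\sigma:g\mapsto g'$ is a well-defined endomorphism of $G$, and clearly $\sigma^2=1$. Its orbits are $\cA$-sets. By \eqref{e:thin}, an orbit of size $2$ has no thin element, so every orbit is a basic set.
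\end{proof}

\section{S-rings over $D$: basic sets}\label{s:basic}

Let $\cK$ be the class of abelian $2$-groups with a cyclic subgroup of index at most~$2$. It consists of the trivial group and the groups in Theorem~\ref{t:main}, and it is closed under subgroups and quotients. From now on, $\cA$ is an S-ring over a non-trivial group $D\in\cK$.

All cyclic subgroups of $D$ of order at least $4$ contain the same involution $c$; if there are no such subgroups, $c$ is any fixed involution. We call $c$ the {\it distinguished involution} of $D$. Put $E=\{g\in D:\ g^2=e\}$. If $D$ is not cyclic, then $E=\{e,c,s,cs\}$, where either of the two other involutions may be taken as $s$; any statement involving $s$ refers to this case. For $a\in D$ of order $q\ge 4$, we have
$$
a^{q/2}=c\qquad\text{and}\qquad\{g\in D:\ g^q=e\}=\grp aE.
$$
So every element of order $q$ generates $\grp a$ or $\grp{sa}$, and there are at most $q$ such elements.

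For a basic set $X$, let $X_{\min}$ be the set of its elements of least order, and put $\theta(X)=|X_{\min}|/|X|$. Statements (1), (3) and (4) below are versions of observations made in \cite[Lemmas~5.2, 6.3 and~4.1]{MP}.

\begin{lemma}\label{l:basic}
Let $X$ be a basic set and $q$ the order of the elements of $X_{\min}$. Then
\begin{enumerate}
\item[(1)] $X\setminus X_{\min}$ is $c$-invariant.
\end{enumerate}
Assume further that $X\cap E=\emptyset$ and $cX\ne X$, and put $X'=X^{(1+q/2)}$. Then
\begin{enumerate}
\item[(2)] $X\cup X'$ is $c$-invariant, $X\cap X'=\emptyset$, and $|X\setminus cX|=\theta(X)|X|$;
\item[(3)] $\theta(X)=1$ or $\theta(X)\le 1/2$, and $\theta(X)\ne1/2$ if $\tr(X)$ is $s$-invariant;
\item[(4)] if $\theta(X)=1$, then $X$ has one of the forms
\begin{equation}\label{e:forms}
\{a\},\qquad\{a,\varepsilon a^{-1}\},\qquad\{a,b\},\qquad\{a,\varepsilon a^{-1},b,\varepsilon b^{-1}\},
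\end{equation}
where $\varepsilon\in\grp c$, $b=sa^k$ with $k$ odd, and $q\ge8$ in the second and fourth forms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\in X\setminus X_{\min}$. Then $|x|\ge 2q\ge4$, so $m=1+|x|/2$ is odd. Raising to the power $m$ fixes $X_{\min}$ pointwise. Thus $X^{(m)}=X$ by Theorem~\ref{t:mult}, and $cx=x^m\in X$.

(2) Here $q\ge4$, so $X'$ is a basic set and $X'_{\min}=cX_{\min}$. Applying (1) to $X$ and $X'$, we see that $X\cup X'$ is $c$-invariant. Since $cX\ne X$, the sets $X$ and $X'$ are distinct, hence disjoint. It follows that $X\setminus cX=X_{\min}$.

(3) The set $\tr(X)$ is a disjoint union of sets $X^{(m)}$ with $m$ odd. So $\theta(X)$ is the proportion of elements of order $q$ in $\tr(X)$, and there are at most $q$ of these. If $\theta(X)<1$, then $\tr(X)$ contains an element $y$ of order at least $2q$, and with it all the generators of $\grp y$, at least $q$ in number. Hence $\theta(X)\le1/2$. If $\tr(X)$ is $s$-invariant, it also contains $sy\notin\grp y$, and the inequality is strict.

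(4) Let $M$ be the group of odd residues $m$ modulo $q$ with $X^{(m)}=X$. By Theorem~\ref{t:mult}, the set $X\cap\grp a$ is an $M$-orbit for each $a\in X$. Thus $X$ is one such orbit, or the union of an orbit in $\grp a$ and an orbit in $\grp{sa}$. By (2), we have $1+q/2\notin M$. For $q=4$, this means that $M$ is trivial. For $q\ge8$, the residues congruent to $1$ modulo $4$ form a cyclic group with involution $1+q/2$, which $M$ must meet trivially. So $|M|\le2$, and $M$ is $\{1\}$, $\{1,-1\}$ or $\{1,-1+q/2\}$.
\end{proof}

\section{S-rings over $D$: non-thin case}\label{s:nonthin}

This section is devoted to the following theorem. The part of the proof that concerns the basic sets meeting $E$ is close to \cite[Section~5]{MP}.

\begin{theorem}\label{t:nonthin}
Suppose that $c$ is not thin. Then there are $\cA$-groups $L\ne e$ and $T$ such that $L^\#$ is a basic set, $|T|\le2$, $L\cap T=e$, and $\cA$ is the $LT/L$-wreath product. If $T\ne e$, then $L$ is cyclic of order at least $4$.
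\end{theorem}
\begin{proof}
Let $Z$ be the basic set containing $c$. Since the radical of an $\cA$-set is an $\cA$-group,
\begin{equation}\label{e:Z}
\text{every $c$-invariant $\cA$-set is $\grp Z$-invariant.}
\end{equation}
By Lemma~\ref{l:basic}(1), the set $X\setminus E$ is $c$-invariant for every basic set $X$ that meets $E$.\medskip

{\bf Case 1:} $Z\cap E$ is $\{c\}$ or $E^\#$. Then $L=Z\cup\{e\}$ is $c$-invariant. By \eqref{e:Z}, we have $L=\grp Z$, and this group has order $h\ge4$. For a basic set $X$, the number $\lambda=|xL\cap X|$ is the same for all $x\in X$ by \eqref{e:const}. Count the pairs $(x,g)\in X\times L$ with $gx\notin X$ in two ways. Using \eqref{e:const} for $g\in Z$, we obtain
\begin{equation}\label{e:count}
|X|\,(h-\lambda)=(h-1)\,|X\setminus cX|.
\end{equation}

Suppose that $X\cap E=\emptyset$ and $cX\ne X$. Let $q$ and $X'$ be as in Lemma~\ref{l:basic}, and let $x\in X_{\min}$. By \eqref{e:Z}, the coset $xL$ lies in the disjoint union $X\cup X'$. Raising to the power $1+q/2$ preserves this coset and takes $X$ to $X'$. Hence $\lambda=h/2$, and \eqref{e:count} gives $\theta(X)=h/(2h-2)$. This number is strictly between $1/2$ and $1$, contrary to Lemma~\ref{l:basic}(3). So every basic set disjoint from $E$ is $c$-invariant, and therefore $L$-invariant.

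If all basic sets outside $L$ are $c$-invariant, take $T=e$. Otherwise $D$ is not cyclic, and $s$ and $cs$ lie in two different basic sets outside $L$. In particular, $L$ has only one involution and is cyclic. If $X$ is either of these two sets, then $|X\setminus cX|=1$. So \eqref{e:count} shows that $\lambda<h$ and
$$
h-1=|X|\,(h-\lambda)\ge\lambda(h-\lambda)\ge h-1.
$$
Thus $|X|=\lambda\in\{1,h-1\}$ and $X\subseteq sL$. Since $2(h-1)>h$, one of the two sets is a singleton. Take for $T$ the group it generates. Then $E\le LT$, so all basic sets outside $LT$ are $L$-invariant.\medskip

{\bf Case 2:} $|Z\cap E|=2$. Choose $s$ so that $Z\cap E=\{c,cs\}$. By \eqref{e:const},
$$
|Z\setminus csZ|=|Z\setminus cZ|=2.
$$
Neither $c$ nor $cs$ lies in $csZ$, so $Z\setminus E$ is $cs$-invariant as well as $c$-invariant. Hence $\rad(Z)$ contains $s$. It does not contain $c$, and so equals $\grp s$. Thus $s$ is thin. We claim that $L=\grp s$ and $T=e$ are as required.

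Suppose that $sX\ne X$ for a basic set $X$ outside $L$. Then $X\ne Z$, so $X\cap E=\emptyset$. Also $cX\ne X$ by \eqref{e:Z}, because $s\in\grp Z$. Let $X'$ be as in Lemma~\ref{l:basic}. By \eqref{e:Z}, the set $X\cup X'$ is $s$-invariant, so the basic set $sX$ equals $X'$. Consequently, $\tr(X)$ is $s$-invariant, and $X\cup X'$ is the disjoint union of $cX$ and $csX$. By \eqref{e:const}, the last two sets meet $X$ in equally many elements. So $\theta(X)=1/2$, contrary to Lemma~\ref{l:basic}(3).
\end{proof}

\section{S-rings over $D$: thin case}\label{s:thin}

In this section $c$ is assumed to be thin. Call a basic set $X$ {\it free} if $cX\ne X$. Then $cX\cap X=\emptyset$, so all elements of $X$ have the same order by Lemma~\ref{l:basic}(1). A free set inside $E$ is a singleton, because $e$ and $c$ are thin and $\{s,cs\}$ is $c$-invariant. Thus every free set has one of the forms \eqref{e:forms}.

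\subsection{A cyclic $\cA$-group of index at most $2$}
Let $V$ be the $\cA$-group generated by all free sets. By definition, $\cA$ is the $V/\grp c$-wreath product.

\begin{theorem}\label{t:cyclic}
Suppose that $c$ is thin and that $D$ has a cyclic $\cA$-group $C$ of index at most $2$. Then $\cA_V$ is involutory.
\end{theorem}
\begin{proof}
Each basic set lies in one coset of $C$. This excludes the last two forms in \eqref{e:forms}, for there $ba^{-1}\in s\grp{a^2}$, while $a^2\in C$ and $s\notin C$. Let $T$ be the group of thin elements. If all free sets are singletons, then $V=T$ and we are done. Otherwise choose a two-element free set $\{a,\varepsilon a^{-1}\}$ with $|a|$ as large as possible. Since $|a|\ge8$, its radical is trivial. By Lemma~\ref{l:pair}, the S-ring $\cA_W$ is involutory, where $W=\grp aT$. In particular, the basic set of any $z=a^i$ is $\{z,\eta z^{-1}\}$, where $\eta=\varepsilon^i$ depends only on $|z|$.

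It remains to show that $V=W$. Let $Y=\{y,\delta y^{-1}\}$ be a free set with $\delta\in\grp c$ and $y\notin\grp a$. Then $8\le|y|\le|a|$, so $y\in s\grp a$. Let $\eta$ correspond to the elements of $\grp a$ of order $|y|$. The coset $s\grp a$ contains elements of orders $2$ and $4$, so it contains an element $u$ with $u^2=\delta\eta$. Now $z=u^{-1}y$ belongs to $\grp a$ and has order $|y|$, and
$$
u\{z,\eta z^{-1}\}=\{y,\eta u^2y^{-1}\}=Y.
$$
Since $\rad(Y)=e$, the $\cA$-set $\{g:\ g\{z,\eta z^{-1}\}=Y\}$ equals $\{u\}$. Thus $u\in T$ and $Y\subseteq W$.
\end{proof}

\subsection{A generating basic set}
The group $\grp{\rho,\tau}$ in the next proof is the group $K_6$ or $K_7$ of \cite[Table~1]{MP}. As in \cite[Section~7]{MP}, the starting point is the element $\und X^2$. Theorem~\ref{t:cyclic} then determines the rest of the S-ring.

\begin{theorem}\label{t:gen}
Suppose that $c$ is thin and that $X$ is a basic set with $\grp X=D$ and $\rad(X)=e$. Then $\cA$ is cyclotomic, $U=D\setminus\tr(X)$ is an $\cA$-group, and $\cA_U$ is rigid.
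\end{theorem}
\begin{proof}
The set $X$ is free and generates $D$. So the common order $q$ of its elements is the exponent of $D$. If $D$ is not cyclic, then $q\ge4$ and $X$ contains generators of both cyclic subgroups of order $q$. In any case, $\tr(X)$ consists of all elements of order $q$, and $U=\{g:\ g^{q/2}=e\}$ is an $\cA$-group of index $2$. If $|X|=1$, then every element is thin, and if $|X|=2$, then Lemma~\ref{l:pair} applies. In both cases $\cA$ is involutory, and $\cA_U$ is rigid by Lemma~\ref{l:inv}.\medskip

We are left with $X=\{a,\varepsilon a^{-1},b,\varepsilon b^{-1}\}$, where $b=sa^k$ and $q\ge8$. Interchanging $b$ and $\varepsilon b^{-1}$ if necessary, we may assume that $k\equiv1\pmod4$. Put
$$
w=ba^{-1}\in s\grp{a^4},\qquad v=ab=a^2w,\qquad N=\grp v.
$$
We have $w^2\ne e$, since otherwise $wX=X$. Hence $4\le|w|\le q/4$ and $|v|=q/2\ge8$. The group $N$ has index $2$ in $U$. It meets $\grp a$ in $\grp{a^4}$, so it contains neither $a^2$ nor $w$. Next,
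$$
\und X^2=4\varepsilon+(a^2+a^{-2}+b^2+b^{-2})+2(v+v^{-1}+\varepsilon w+\varepsilon w^{-1}).
$$
The nine group elements displayed are distinct. Indeed, the first five lie in $\grp a$ and differ because $a^4$, $b^4$, $v^2$, $w^2$ are non-trivial. The other four lie in $s\grp a$ and differ because $|v|>|w|\ge4$. Therefore
$$
P=\{a^{\pm2},b^{\pm2}\}\qquad\text{and}\qquad Q=\{v^{\pm1},\varepsilon w^{\pm1}\}
$$
are $\cA$-sets.

By \eqref{e:const}, a basic set that meets $xX$ for one $x\in X$ does so for all $x\in X$. As $xX\cap P=\{x^2\}$, the set $P$ is basic. The basic set of $v$ is free because $cv\notin Q$. So its elements have the same order, and it lies in $\{v^{\pm1}\}$. It is not $\{v\}$, because $v$ belongs to $aX$ but not to $\varepsilon a^{-1}X$. Thus $\{v^{\pm1}\}$ is a free basic set, $N$ is an $\cA$-group, and $\{w^{\pm1}\}$ is an $\cA$-set.

Apply Theorem~\ref{t:cyclic} to $\cA_U$ with $C=N$. The group generated by the free sets of $\cA_U$ contains $N$. It cannot contain the basic set $P$ of size $4$, so it equals $N$. Hence $\cA_N$ is involutory, with basic sets $\{z^{\pm1}\}$, and all basic sets in $U\setminus N=wN$ are $c$-invariant. In particular, $w^{-1}=cw$.

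Let $z\in N$, and let $Y$ be the basic set of $wz$. Then $Y$ lies in the $\cA$-set $\{w,cw\}\{z^{\pm1}\}$. On the other hand, $w^{-1}Y=\{w^{\pm1}\}Y$ is an $\cA$-set containing $z$, and hence $z^{-1}$. So $Y=\{w,cw\}\{z^{\pm1}\}$. We have shown that the basic set of $g\in U$ is
\begin{equation}\label{e:sets}
\{g^{\pm1}\}\ \text{ if }g\in N,\qquad\{g^{\pm1}\}\grp c\ \text{ if }g\notin N.
\end{equation}

Let $\tau$ be the automorphism of $D=\grp a\times\grp s$ with $a^\tau=b$ and $s^\tau=cs$. It fixes $a^4=b^4$, so $w^\tau=cw=w^{-1}$ and $b^\tau=a$. Thus $\tau$ is the identity on $N$ and multiplies the elements of $wN$ by $c$. Let $\rho$ be the power automorphism with $a^\rho=\varepsilon a^{-1}$; it inverts every element of $U$. The sets \eqref{e:sets} and the set $X$ are orbits of $\grp{\rho,\tau}$. So are the remaining basic sets $X^{(m)}$, since power maps commute with all automorphisms. Hence $\cA=\cyc(\grp{\rho,\tau},D)$.

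Finally, let $f\in\aut(\cA_U)$ fix $e$ and $y=a^2$. The maps $z\mapsto z^f$ and $z\mapsto y^{-1}(yz)^f$ on $N$ belong to $\aut(\cA_N)_e$. By Lemma~\ref{l:inv}, each is the identity or the inversion. If the first is the inversion, then $f$ takes the pair $(y,v^{-1})$ to $(y,v)$. If the second is, then $f$ takes $(yv,e)$ to $(yv^{-1},e)$. Either way, $yv$ and $yv^{-1}$ lie in one basic set. By \eqref{e:sets}, this forces $v^2\in\grp c$ or $y^2\in\grp c$, whereas $|v|=|y|\ge8$. So $f$ is the identity on $N\cup yN=U$, and $\cA_U$ is rigid.
\end{proof}

\section{S-rings over $D$: schurity}\label{s:schurity}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show by induction on $|D|$ that every S-ring $\cA$ over a group $D\in\cK$ is schurian. This is clear for $D=e$. For $D\ne e$, we find in each of three cases a section $U/L$ that satisfies the hypothesis of Lemma~\ref{l:glue}.\medskip

{\bf Case 1:} $c$ is not thin. Take $L$ and $T$ from Theorem~\ref{t:nonthin}, and put $U=L\times T$. The basic sets of $\cA_U$ are $\{t\}$ and $tL^\#$ with $t\in T$. Every permutation of the factor $L$ gives an automorphism of $\cA_U$, so $\cA_U$ is schurian. The S-ring $\cA_{D/L}$ is schurian by induction, and $\cA_{U/L}$ is rigid because $|U/L|\le2$.\medskip

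{\bf Case 2:} $c$ is thin, and there is a cyclic $\cA$-group of index at most $2$. Take $L=\grp c$ and $U=V$. By Theorem~\ref{t:cyclic}, the S-rings $\cA_U$ and $\cA_{U/L}$ are involutory. So the first is schurian, and the second is rigid by Lemma~\ref{l:inv}. Again $\cA_{D/L}$ is schurian by induction.\medskip

{\bf Case 3:} there is no cyclic $\cA$-group of index at most $2$. Then $D$ is not cyclic. Write $D=\grp a\times\grp s$, and let $X$ be the basic set of $a$. Since $\grp a$ is not an $\cA$-group, $\grp X=D$. Put $L=\rad(X)$, and let a bar denote images in $D/L$. Then $\bar D$ is a non-trivial group in $\cK$, and $\bar X$ is a basic set of $\cA_{\bar D}$ that generates $\bar D$ and has trivial radical.

Suppose first that the distinguished involution of $\bar D$ is thin. Theorem~\ref{t:gen} shows that $\cA_{\bar D}$ is schurian and that $\bar D\setminus\tr(\bar X)$ is an $\cA_{\bar D}$-group carrying a rigid S-ring. Its preimage in $D$ is the $\cA$-group $U=D\setminus\tr(X)$. The basic sets outside $U$ are the sets $X^{(m)}$ with $m$ odd, and they are $L$-invariant. Since $\cA_U$ is schurian by induction, the section $U/L$ is as required.

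Now suppose that this involution is not thin. By Theorem~\ref{t:nonthin}, the S-ring $\cA_{\bar D}$ is the $(\bar H\times\bar T)/\bar H$-wreath product, where $\bar H^\#$ is a basic set and $|\bar T|\le2$. Having trivial radical, $\bar X$ lies in $\bar H\times\bar T$. Hence $\bar D=\bar H\times\bar T$.

Assume that $\bar T\ne e$. Then $\bar H$ is cyclic of order at least $4$. Its preimage in $D$ is an $\cA$-group of index $2$, so it is not cyclic and contains $s$. Thus $\bar s\in\bar H$, and since $\bar s^2=e$, the element $\bar s$ is a square. A square can be omitted from any generating set of a $2$-group, so $\bar D=\grp{\bar a,\bar s}$ is cyclic. This contradicts $\bar D=\bar H\times\bar T$.

Therefore $\bar T=e$ and $\bar X=\bar D^\#$, that is, $X=D\setminus L$. Take $U=L$. Then $\cA$ is the $U/L$-wreath product over a trivial section, $\cA_{D/L}$ is schurian because it has only two basic sets, and $\cA_U$ is schurian by induction.
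\end{proof}

\end{document}
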